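\documentclass[12pt,a4paper]{article}

\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\EndProof}{\hspace{\stretch{1}} $\Box$\par\medskip}
\newcommand{\pr}{\noindent{\bf Proof.}\ }
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}

\title{On bipartite graphs of defect 4 and diameter at least 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A bipartite graph of maximum degree $\D$ and diameter $D$ has at most $\M^b(\D,D)$ vertices, where $\M^b(\D,D)$ is the {\it Moore bipartite bound}. The number of vertices by which it falls short of this bound is its {\it defect}.

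\noindent Feria-Pur\'on and Pineda-Villavicencio proved that, for $\D\ge3$ and $D\ge5$, defect $4$ is impossible when $D$ is odd, when $\D=3$, and when $D\le187$. They conjectured that it is impossible for all $\D\ge3$ and $D\ge5$.

\noindent We give one short proof of these three theorems and of the conjecture. The defect matrix commutes with the adjacency matrix, and this forces the defect graph to be a union of $4$-cycles. Parity then excludes odd diameter and odd degree, and a trace modulo a prime excludes the remaining cases.
\end{abstract}

\section{Introduction}

How many nodes can a network have if both the number of links at a node and the distance between two nodes are bounded? This is the {\it degree/diameter problem}, surveyed in \cite{MS}. We are interested in its bipartite form.
\begin{itemize}
\item[]{\it Degree/diameter problem for bipartite graphs}: For $\D\ge2$ and $D\ge2$, determine the greatest order $\N^b(\D,D)$ attained by a bipartite graph whose maximum degree is $\D$ and whose diameter is $D$.
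\end{itemize}
Counting vertices outwards from an edge shows that $\N^b(\D,D)$ does not exceed the {\it Moore bipartite bound}
\[
\M^b(\D,D)=2\left(1+(\D-1)+\dots+(\D-1)^{D-1}\right).
\]
A bipartite graph with these parameters and with $\M^b(\D,D)-\epsilon$ vertices is a {\it bipartite $(\D,D,-\epsilon)$-graph}, and $\epsilon$ is its {\it defect}.

For $\D\ge3$ and $D\ge5$, defect $0$ occurs only if $D=6$ \cite{FH64}, and defect $2$ never occurs \cite{DJMP1,DJMP2,PV}. Defect $4$ was taken up by Feria-Pur\'on and Pineda-Villavicencio \cite{FPV}. Their main theorem excludes it for odd $D\ge5$. They also excluded it for $5\le D\le187$ and, by a separate argument, for $\D=3$ and $D\ge5$. They conjectured the following statement, which contains all three results.

\begin{quote}
{\it There is no bipartite $(\D,D,-4)$-graph with $\D\ge3$ and $D\ge5$.}
\end{quote}

In this paper we prove that statement (Theorem \ref{theo:Main}), without assuming any result of \cite{FPV}. We know of no earlier proof of it, and of no proof of the three special cases other than the original ones.

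The outline of our structural argument comes from \cite{FPV}. From that paper we take the repeat of a cycle, the plan of excluding two shortest cycles with a long common path by stepping off them along an edge, and the count of cycles that disposes of $D=5,6$. Feria-Pur\'on, Miller and Pineda-Villavicencio \cite{FMPV} later observed, for $D=3$, that repeat cycles give closed sets of four repeats, and used the resulting divisibility.

The simplification comes from working with vertices and the defect matrix, instead of with the intersection pattern of cycles. One matrix identity replaces the Saturating Lemma of \cite{FPV}. One dichotomy (Lemma \ref{lemm:Rung}) replaces the Repeat Cycle Lemma, its corollaries and the classification of cycles by their intersections. Both kinds of long intersection are then excluded by the same lemma (Lemma \ref{lemm:FreeEdge}). Cubic graphs need no separate treatment.

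The defect matrix itself is a standard tool; see \cite{DPV,PV}, and \cite{BI80,Fil} for its counterpart for graphs of small excess. Its combinatorial reading as a neighbourhood lemma is also known in related settings \cite{NM,Tui}. Our last step is in the spirit of Benson's trace congruence for automorphisms of generalised quadrangles \cite{Ben70}.

\section{Notation and Terminology}

Graphs are finite and simple, except that the defect graph defined in Section \ref{sec:Pre} may have double edges. We write $x\sim y$ when $x$ and $y$ are adjacent, and $\dist(x,y)$ for their distance. A graph formed by three internally disjoint paths of length $k$ between two vertices is a $\Theta_k$, and those two vertices are its {\it branch vertices}.

A walk is {\it reduced} if it never traverses an edge and immediately returns along it. We use two elementary facts. Two different reduced walks with the same ends together contain a cycle, of length at most the sum of their lengths. A closed walk that traverses some edge exactly once contains a cycle through that edge.

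\section{Known results on bipartite graphs of small defect}

We need only one known result for the main theorem, and we include its proof.

\begin{proposition}[\cite{DJMP1,DJMP2}]
\label{prop:Regular}
If $\D\ge3$, $D\ge3$ and $\epsilon<1+(\D-1)+\dots+(\D-1)^{D-2}$, then every bipartite $(\D,D,-\epsilon)$-graph is regular.
\end{proposition}

\pr Take an edge $xy$. The distances from any vertex to $x$ and to $y$ differ by one, so the smaller is at most $D-1$. Hence the two trees of depth $D-1$ grown from $x$ and $y$, away from $xy$, cover the graph; this is the count that gives $\M^b(\D,D)$. If $x$ has degree less than $\D$, then a whole branch of $1+(\D-1)+\dots+(\D-1)^{D-2}$ vertices is missing from the count. \EndProof

The next two results are used only in Section \ref{sub:Bound}.

\begin{proposition}[\cite{FH64}]
\label{prop:Defect0}
A bipartite $(\D,D,0)$-graph with $\D\ge3$ has $D\in\{2,3,4,6\}$.
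\end{proposition}

\begin{proposition}[\cite{DJMP1,DJMP2,PV}]
\label{prop:Defect2}
No bipartite $(\D,D,-2)$-graph has $\D\ge3$ and $D\ge4$.
\end{proposition}

\section{Preliminary Results}
\label{sec:Pre}

Throughout Sections \ref{sec:Pre} and \ref{sec:Main}, $\G$ is a bipartite $(d,D,-4)$-graph with $d\ge3$ and $D\ge5$, and $A$ is its adjacency matrix. We set
\[
k=D-1\ge4,\qquad q=d-1\ge2,\qquad n=|V(\G)|=2(1+q+\dots+q^k)-4 .
\]
By Proposition \ref{prop:Regular}, $\G$ is $d$-regular, so each partite set has $n/2$ vertices. A cycle of length $2k$ is called {\it short}.

Let $H_j$ be the matrix whose $(x,y)$-entry counts the reduced walks from $x$ to $y$ of lengths $j,j-2,j-4,\dots$. Append an edge to such a walk, cancelling it if it retraces the last edge. Each reduced walk of length $j+1$ arises once in this way, and each one of length $j-1,j-3,\dots$ arises $d$ times. This gives the familiar recurrence
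\begin{equation}
\label{eq:Rec}
H_0=I,\qquad H_1=A,\qquad H_{j+1}=H_jA-qH_{j-1}.
\end{equation}
Let $K$ be the $0$--$1$ matrix with $K_{xy}=1$ exactly when $\dist(x,y)\equiv k\pmod2$. The {\it defect matrix} of $\G$ is
\[
B=H_k-K .
\]

\begin{proposition}
\label{prop:Matrix}
The matrix $B$ is symmetric, commutes with $A$, and has non-negative integer entries and row sums $2$. The girth of $\G$ is at least $2k$.
\end{proposition}

\pr Both $H_k$ and $K$ are symmetric and commute with $A$, the former by (\ref{eq:Rec}) and the latter by regularity. Their row sums are $1+q+\dots+q^k=n/2+2$ and $n/2$. If $K_{xy}=1$ then $\dist(x,y)\le k$, since the diameter is $k+1$; thus $B$ is non-negative.

A cycle of length at most $2k-2$ can be split into two paths, from $x$ to $y$ say, whose lengths belong to $\{k-1,k-3,\dots\}$. For any neighbour $z$ of $y$, appending $yz$ to these paths (with cancellation) gives two different walks counted by $(H_k)_{xz}$. So row $x$ of $B$ has at least $d\ge3$ positive entries, which is impossible. \EndProof

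It follows that two different reduced walks with the same ends and of length at most $k$ must form a short cycle. Hence $B_{xy}>0$ exactly when $x$ and $y$ are opposite on a short cycle. In that case $\dist(x,y)=k$, there are $B_{xy}+1$ paths of length $k$ from $x$ to $y$, and any two of them form a short cycle.

Thus $B$ is the adjacency matrix of a loopless $2$-regular multigraph $R$ on $V(\G)$, the {\it defect graph}. Its components are cycles of length at least $2$. The two neighbours of $x$ in $R$ are the {\it repeats} of $x$. If they are distinct, then $x$ lies on exactly two short cycles. If they coincide, then $x$ is a branch vertex of a $\Theta_k$.

The two vertices reached from $x$ by going two steps around its cycle of $R$, one in each direction, are the {\it second repeats} of $x$. They lie in the partite set of $x$, and they are recorded, with multiplicity, by the matrix $B^2-2I$. A vertex is its own second repeat only when its repeats coincide. Adjacency always refers to $\G$ unless $R$ is mentioned.

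\begin{lemma}[Neighbourhood Lemma]
\label{lemm:Nbhd}
Let $x$ and $y$ be vertices of $\G$.
\begin{itemize}
\item[{\rm($i$)}] If $x\sim y$, then each repeat of $x$ is adjacent to a repeat of $y$, and each second repeat of $x$ is adjacent to a second repeat of $y$.
\item[{\rm($ii$)}] If $y$ is adjacent to both repeats of $x$, then $x$ is adjacent to both repeats of $y$.
\item[{\rm($iii$)}] If $y$ is adjacent to both repeats of each of two different vertices, then the repeats of $y$ coincide.
\end{itemize}
\end{lemma}

\pr The equality $(BA)_{xy}=(AB)_{xy}$ says that the number of repeats of $x$ adjacent to $y$ equals the number of repeats of $y$ adjacent to $x$, counted with multiplicity. This gives ($ii$). Applied to $y$ and a repeat of $x$, it gives the first part of ($i$); the second part follows in the same way, as $B^2-2I$ also commutes with $A$. In ($iii$), both vertices are adjacent to both repeats of $y$, by ($ii$), and $\G$ has no $4$-cycle. \EndProof

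\subsection{Repeats of Cycles}

A {\it rung} is a path of length $k-1$ contained in two different short cycles. The next lemma shows that, away from rungs, the remaining repeats of the vertices of a short cycle form another short cycle.

\begin{lemma}[Rung Lemma]
\label{lemm:Rung}
Every vertex lies on a rung or on a $4$-cycle of $R$.
\end{lemma}

\pr Let $C=v_0v_1\dots v_{2k-1}v_0$ be a short cycle through the given vertex $v_0$, with subscripts modulo $2k$. Denote the repeats of $v_i$ by $v_{i+k}$ and $w_i$. If $w_i=v_{i+k}$ for some $i$, then $C$ lies in a $\Theta_k$, and every vertex of a $\Theta_k$ is on a rung. So assume that $w_i\ne v_{i+k}$ for all $i$.

Suppose that $w_i\not\sim w_{i+1}$ for some $i$. Lemma \ref{lemm:Nbhd}($i$) then gives $w_{i+1}\sim v_{i+k}$ and $w_i\sim v_{i-k+1}$. The walk $v_{i+1}\dots v_{i+k}w_{i+1}$ has length $k$ and joins $v_{i+1}$ to its repeat $w_{i+1}$, so it lies on a short cycle other than $C$. Therefore $v_{i+1}\dots v_{i+k}$ is a rung. Likewise $v_iv_{i-1}\dots v_{i-k+1}$ is a rung, and one of these two rungs contains $v_0$.

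Otherwise $w_0w_1\dots w_{2k-1}w_0$ is a closed walk. If $w_{i-1}=w_{i+1}$, then the repeats of this vertex are $v_{i-1}$ and $v_{i+1}$, both adjacent to $v_i$; by Lemma \ref{lemm:Nbhd}($ii$), the vertex is adjacent to $v_{i+k}$. But then $v_{i+k}$ is adjacent to both repeats of $v_{i-1}$ and of $v_{i+1}$, and Lemma \ref{lemm:Nbhd}($iii$) gives $w_{i+k}=v_i$, against our assumption. So the two halves of the closed walk are different reduced walks of length $k$ from $w_0$ to $w_k$. Hence $w_k$ is a repeat of $w_0$, and $v_0v_kw_kw_0v_0$ is a $4$-cycle of $R$. \EndProof

Call an edge {\it free} if it lies on no short cycle.

\begin{lemma}[Free Edge Lemma]
\label{lemm:FreeEdge}
Let $bc$ be a free edge. Suppose that $b$ is joined to a second repeat $b_1\ne b$ of $b$ by a walk of length at most $k-2$ which does not use $bc$. Then some vertex lying on a $4$-cycle of $R$ is adjacent to both second repeats of $b$.
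\end{lemma}

\pr By Lemma \ref{lemm:Nbhd}($i$), $b_1$ is adjacent to a second repeat $c'$ of $c$. The vertices $c$ and $c'$ are the two repeats of some vertex $x$.

Suppose that $x$ lies on a rung. We claim that a walk of length at most $k+1$, with no free edge, joins $c$ to $c'$. This is trivial if $c=c'$. If not, $c$ and $c'$ are the vertices opposite to $x$ on the two short cycles containing the rung. Deleting the edges of the rung from these cycles leaves a closed walk of length $2k+2$ through $c$ and $c'$, and the shorter of its two sections proves the claim.

Now go from $b$ to $b_1$ by the given walk, then to $c'$, then to $c$ by the walk just found, and back to $b$. This closed walk uses $bc$ exactly once, because $b_1\notin\{b,c\}$. Its length is even and at most $(k-2)+1+(k+1)+1=2k+1$. So $bc$ lies on a short cycle, a contradiction.

By the Rung Lemma, then, $x$, $c$ and $c'$ lie on a $4$-cycle of $R$. Both second repeats of $c$ equal $c'$, so by Lemma \ref{lemm:Nbhd}($i$) both second repeats of $b$ are adjacent to $c'$. \EndProof

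\section{Main results}
\label{sec:Main}

\subsection{Non-existence of rungs}

\begin{proposition}
\label{prop:Theta}
The graph $\G$ contains no $\Theta_k$, and $k\ge6$.
\end{proposition}

\pr Suppose that $\Theta$ is a $\Theta_k$ in $\G$. Let $a$ be a branch vertex, and let $b,b_1,b_2$ be its neighbours in $\Theta$. These three vertices and the three neighbours in $\Theta$ of the other branch vertex form a $6$-cycle of $R$, in which $b_1$ and $b_2$ are the second repeats of $b$. The two short cycles through $b$ lie in $\Theta$, so an edge $bc$ outside $\Theta$ is free; such an edge exists as $d\ge3$.

Apply the Free Edge Lemma to the walk $bab_1$, whose length is $2\le k-2$. Since $a$ is the only common neighbour of $b_1$ and $b_2$, it lies on a $4$-cycle of $R$. But the repeats of $a$ coincide, a contradiction.

Consequently, every vertex is on exactly two short cycles, and the number of short cycles is $n/k$. If $k=4$ then $n/2$ is odd, so $4\nmid n$. If $k=5$ then $n/2=q(1+q+\dots+q^4)-1$. Modulo $5$ this is $-1$ when $q\equiv1$, and $q-1$ otherwise (as $q^5\equiv q$), so $5\nmid n$. \EndProof

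\begin{theorem}
\label{theo:Squares}
The graph $\G$ contains no rung. Hence every component of $R$ is a $4$-cycle.
\end{theorem}

\pr By Proposition \ref{prop:Theta}, every vertex has two distinct repeats. Suppose there is a rung, with ends $a$ and $z$. The repeats $a_1,a_2$ of $a$ are opposite to $a$ on the two short cycles containing the rung, so both are adjacent to $z$. For $i=1,2$, let $a_i'$ be the repeat of $a_i$ other than $a$; thus $a_1',a_2'$ are the second repeats of $a$.

By Lemma \ref{lemm:Nbhd}($i$), $a_i'$ is adjacent to a repeat $z_i$ of $z$, and by ($ii$) so is $a$. Thus $z_i$ is adjacent to both repeats of $a_i$, and ($iii$) gives $z_1\ne z_2$. The walk
\[
W=a_1'\,z_1\,a\,z_2\,a_2'
\]
is therefore reduced. Since $4<k$, its ends are at distance $4$, and $W$ is the only walk of length $4$ between them.

Let $b$ be the neighbour of $a$ on the rung. Both short cycles through $b$ contain the rung, so an edge $bc$ outside the rung is free. By Lemma \ref{lemm:Nbhd}($i$), $a_i'$ is adjacent to a second repeat $b_i$ of $b$. We have $b_1\ne b$, and also $z_1\ne b$ because $\dist(z,z_1)=k$. Hence the walk $b\,a\,z_1\,a_1'\,b_1$, of length $4\le k-2$, does not use $bc$.

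The Free Edge Lemma yields a vertex $c'$, on a $4$-cycle of $R$, adjacent to $b_1$ and $b_2$. The walk $a_1'\,b_1\,c'\,b_2\,a_2'$ must be $W$, so $c'=a$. But if $a$ lies on a $4$-cycle of $R$ then $a_1'=a_2'$, a contradiction. The last assertion follows from the Rung Lemma. \EndProof

\subsection{Non-existence of bipartite $(d,D,-4)$-graphs with $D\ge5$}

\begin{theorem}
\label{theo:Main}
There is no bipartite $(d,D,-4)$-graph with $d\ge3$ and $D\ge5$.
\end{theorem}

\pr Let $\pi(x)$ be the vertex opposite to $x$ on its $4$-cycle of $R$. Then $\pi$ is an involution without fixed points which preserves each partite set. Hence
\[
n/2=1+q+\dots+q^k-2
\]
is even. This forces both $q$ and $k$ to be odd, and so proves the theorem whenever $D$ is odd or $d$ is odd.

For the remaining cases, let $p$ be a prime factor of $q$, necessarily odd, and let $P$ be the permutation matrix of $\pi$. Since $2P=B^2-2I$ commutes with $A$, the map $\pi$ is an automorphism of $\G$. The vertices $x$ and $\pi(x)$ have no common neighbour $y$, as $x\,y\,\pi(x)\,\pi(y)\,x$ would be a $4$-cycle of $\G$. Therefore $\tr(A^2P)=0$, and
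\begin{equation}
\label{eq:Trace}
\tr\big(A^2(I-P)\big)=nd\equiv-2\pmod p .
\end{equation}

On the other hand, $x$ and $\pi(x)$ have the same repeats and the same partite set. Thus $BP=B$ and $KP=K$, and so $H_k(I-P)=0$. By (\ref{eq:Rec}), $H_k\equiv A^k\pmod p$. Hence $A^k(I-P)\equiv0\pmod p$, and $A^2(I-P)$ is nilpotent over $\mathbb{Z}/p\mathbb{Z}$. Its trace is then $0$ modulo $p$, contradicting (\ref{eq:Trace}). \EndProof

\section{Conclusions}

The parity argument at the start of the proof of Theorem \ref{theo:Main} recovers the theorems of \cite{FPV} on odd diameter and on cubic graphs. The trace argument covers even degree with even diameter, and so removes the restriction $D\le187$ from their catalogue. A bipartite graph of maximum degree $2$ and diameter $D$ is either a $2D$-cycle or a path of length $D$, the latter having defect $D-1$. The catalogue therefore reads as follows.

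\begin{description}
\item[Catalogue of bipartite $(\D,D,-4)$-graphs with $\D\ge2$ and $D\ge5$.] Its single member is the path of length $5$.
\end{description}

\subsection{Diameters 3 and 4}

The hypothesis $D\ge5$ cannot be weakened, since bipartite $(3,3,-4)$-graphs and a bipartite $(3,4,-4)$-graph exist \cite{FPV}. Our argument needs $k\ge4$ already in Proposition \ref{prop:Theta}, and does not classify the graphs of diameter $3$ or $4$. For results on diameter $3$, see \cite{FMPV}.

\subsection{The upper bound for $\N^b(\D,D)$}
\label{sub:Bound}

Theorem \ref{theo:Main} also settles the second conjecture of \cite{FPV}.

\begin{corollary}
If $\D\ge3$, $D\ge5$ and $D\ne6$, then $\N^b(\D,D)\le\M^b(\D,D)-6$. For $D=6$ the same bound holds unless $\N^b(\D,6)=\M^b(\D,6)$.
\end{corollary}

\pr A graph with these parameters and defect at most $5$ is regular by Proposition \ref{prop:Regular}, so its order and its defect are even. Proposition \ref{prop:Defect2} and Theorem \ref{theo:Main} exclude defects $2$ and $4$, and Proposition \ref{prop:Defect0} excludes defect $0$ when $D\ne6$. \EndProof

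\end{document}
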